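\documentclass[a4paper]{article}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\def\Z{{\cal Z}}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\1{\mathrm{Id}}
\def\q{\mathrm{q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\title{\large{{\bf On the masses of a stable relative equilibrium}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract.} Maxwell found that a ring of $n$ equal satellites can be stable only if the mass of each is at most of order $M/n^3$, where $M$ is the total mass. Moeckel conjectured that every linearly stable relative equilibrium of the planar $n$-body problem has a dominant mass. We prove that Maxwell's bound is a general law: in any spectrally stable relative equilibrium, whatever the masses and the shape, the $k$-th largest mass is at most $CMk^{-3}\log^\alpha(3n/k)$, where $C$ and $\alpha$ are absolute constants. This proves Moeckel's conjecture for large $n$ when the ratios between the $n-1$ smaller masses are at most $n^{3-\delta}$. For arbitrary masses we prove that one body carries at least a fraction $c/\log^4 n$ of the total mass, and a fraction independent of $n$ if the configuration is a local minimum of the potential. The starting point is an upper bound for the eigenvalues of a stable central configuration.

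\bigskip

\section{Introduction}

{\bf The eigenvalues of a central configuration.} Consider $n\geq 2$ bodies with distinct positions $\q_i=(x_i,y_i)\in\R^2$ and masses
$$m_1\geq m_2\geq\dots\geq m_n>0,\qquad M=m_1+\dots+m_n.$$
We write
$$r_{ij}=|\q_i-\q_j|,\qquad e_{ij}=\frac{\q_i-\q_j}{r_{ij}},\qquad S_{ij}=\frac1{r_{ij}^3},\qquad \Sigma_i=\sum_{j\neq i}m_jS_{ij}.$$
The configuration is central, with multiplier $\lambda>0$, if
\begin{equation}\label{cc}
\lambda \q_i=\sum_{j\neq i}m_jS_{ij}(\q_i-\q_j),\qquad i=1,\dots,n.
\end{equation}
The Brehm-Wintner-Conley matrix $\Z$ has diagonal entries $\Sigma_i$ and off-diagonal entries $-m_iS_{ij}$. It is conjugate, by a diagonal matrix, to a positive semidefinite symmetric matrix. Following Albouy and Sun \cite{AS}, we call its eigenvalues $\lambda_1,\dots,\lambda_n$ the eigenvalues of the central configuration. These authors bound them from below when $n=5$. We will bound them from above, for any $n$, under a hypothesis of stability.

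\bigskip

{\bf Stability.} A central configuration which rotates with angular velocity $\omega=\sqrt\lambda$ is a relative equilibrium. We endow $(\R^2)^n$ with the inner product $\langle\xi,\xi'\rangle=\sum m_i\,\xi_i\cdot\xi_i'$ and set
$$U=\sum_{i<j}\frac{m_im_j}{r_{ij}},\qquad I=\sum_i m_i|\q_i|^2.$$
The Hessian of $U+\lambda I/2$ is the symmetric operator $H$ such that
\begin{equation}\label{hess}
\langle H\xi,\xi\rangle=\lambda\langle\xi,\xi\rangle+\sum_{i<j}m_im_jS_{ij}\Bigl(3\bigl(e_{ij}\cdot(\xi_i-\xi_j)\bigr)^2-|\xi_i-\xi_j|^2\Bigr).
\end{equation}
In the rotating frame the linearized equations are $\ddot\xi+2\omega J\dot\xi=H\xi$, where $J$ turns each $\xi_i$ by a right angle. The {\it exponents} are the $4n$ roots $s$ of
$$\det(s^2+2\omega sJ-H)=0.$$
We say that the relative equilibrium is {\it stable} if it is spectrally stable, that is, if all the exponents lie on the imaginary axis. The eight exponents due to the symmetries belong to $\{0,\pm i\omega\}$. So a linearly stable fixed point of the reduced system is stable in this sense.

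\bigskip

{\bf The dominant mass conjecture.} Maxwell \cite{Max} considered a regular polygon of equal satellites around a central body. For large $n$ it is stable when the central mass exceeds approximately $0.435\,n^3$ times the mass of a satellite (see Moeckel \cite{Moe} and Roberts \cite{Rob2}). Moeckel conjectured that a linearly stable relative equilibrium always has a dominant mass. In Problem 15 of the list \cite{ACS} the proposed inequality is
\begin{equation}\label{conj}
m_1\geq 10\,(m_2+\dots+m_n).
\end{equation}
For $n=3$ it follows from the criterion of Gascheau and Routh \cite{Rou}. For $n=4$ it was recently proved by Hu and Wu \cite{HW}, with computer assistance. For large $n$, Roberts \cite{Rob1} proved in 1999 that a relative equilibrium of $n\geq 24306$ equal masses is never stable.

\bigskip

{\bf Results.} Our first theorem extends Maxwell's bound to all masses and all shapes.

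\begin{thm}\label{thmA}
There are absolute constants $C$ and $\alpha$ such that, in any stable relative equilibrium of $n$ bodies,
\begin{equation}\label{maxwell}
m_k\leq \frac{CM}{k^3}\,\log^\alpha\frac{3n}{k},\qquad k=1,\dots,n.
\end{equation}
\end{thm}

In particular half of the bodies have masses $O(M/n^3)$. Maxwell's ring shows that (\ref{maxwell}) is optimal, up to the constant, for $k\geq n/2$.

\begin{cor}\label{corA}
Let $N=\sum_{i\geq2}(m_i/m_2)^{1/3}$. In any stable relative equilibrium
$$m_2+\dots+m_n\leq \frac{CM}{N^2}\,\log^{\alpha+3}(3n).$$
Consequently, for any $\delta>0$ there is an $n_0$ such that Moeckel's inequality (\ref{conj}) holds in any stable relative equilibrium of $n\geq n_0$ bodies with $m_2\leq n^{3-\delta}m_{\lceil n/2\rceil}$.
\end{cor}

The second theorem gives a heavy body without any hypothesis on the ratios of the masses.

\begin{thm}\label{thmB}
There is an absolute constant $c>0$ such that, in any stable relative equilibrium of $n$ bodies,
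\begin{equation}\label{log4}
m_1\geq \frac{cM}{\log^4 n}.
\end{equation}
For any $\kappa\geq0$ there is a $c_\kappa>0$, independent of $n$, such that, in any stable relative equilibrium with $H\geq-\kappa\lambda$,
\begin{equation}\label{unif}
m_1\geq c_\kappa M.
\end{equation}
\end{thm}

A local minimum of $U$ at fixed $I$ satisfies $H\geq0$. Indeed, the configuration itself is an eigenvector of $H$ with eigenvalue $3\lambda$, and on its orthogonal complement $H$ is the Hessian of the restriction of $U$. Inequality (\ref{unif}) also applies to the stable relative equilibria whose exponents have modulus at most $K\omega$, with $\kappa=K^2+2K$. For then the Hermitian operator $\tau^2-2i\omega\tau J+H$ is invertible for $\tau>K\omega$, and so is positive semidefinite for $\tau=K\omega$.

These results do not settle the whole conjecture. They leave (\ref{conj}) open when $N$ is smaller than a fixed power of $\log (3n)$, which includes the small values of $n$. The constants $C$, $\alpha$, $c$ and $n_0$ are effective, while $c_\kappa$ comes from a compactness argument.

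Roberts' method is to consider the sum of the squares of the exponents. It shows that stability implies $\tr\Z\leq 2n\lambda$. In this trace a tiny body counts as much as a heavy one, so that many tiny bodies may conceal an instability of the heavy ones. In section 2 we replace this inequality by an exponential one. In section 3 we show that the bodies with moderate $\Sigma_i$ are packed as if they lay on a curve of moderate length, which explains the exponent 3. In section 4 we show that the $\Sigma_i$'s are large when no body is heavy. Sections 3 and 4 do not use stability.

\bigskip

{\bf Normalization.} From now on we choose the units such that $\lambda=M=1$. Then (\ref{cc}) gives
\begin{equation}\label{virial}
U=I=\sum_{i<j}m_im_jr_{ij}^2,\qquad |\q_i|\leq\sum_{j\neq i}\frac{m_j}{r_{ij}^2}\leq \Sigma_i^{2/3}.
\end{equation}
The letters $C$ and $c$ denote positive absolute constants which may change from line to line.

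\section{The eigenvalues of a stable central configuration}

\begin{prop}\label{expo}
Let $\gamma\geq0$ be the largest real part of an exponent of a relative equilibrium. Then
$$\sum_{k=1}^n\exp\sqrt{\lambda_k/8}\leq 9n\,e^{\gamma/2},\qquad \sum_{i=1}^n\exp\sqrt{\Sigma_i/8}\leq 9n\,e^{\gamma/2}.$$
\end{prop}

Thus the eigenvalues of a stable central configuration are at most $8\log^2(9n)$. The logarithm is of the same nature as in Kahan's inequality \cite{Kah} for the matrices with real spectrum.

\begin{proof}
By (\ref{hess}),
$$\langle H\xi,\xi\rangle+\langle HJ\xi,J\xi\rangle=2\langle\xi,\xi\rangle+\sum_{i<j}m_im_jS_{ij}|\xi_i-\xi_j|^2.$$
So the eigenvalues of $(H+J^{-1}HJ)/2$ are the numbers $1+\lambda_k/2$, each counted twice. Moreover, a subspace on which $H$ is negative definite meets its image by $J$ only at $0$. Hence at most $n$ of the eigenvalues $h_1,\dots,h_{2n}$ of $H$ are negative.

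We complexify. Let $\sqrt H$ be the normal operator with the same eigenvectors as $H$ and with eigenvalues $\sqrt{h_j}$, real or imaginary. Let
$$\A=\frac12\begin{pmatrix}0&\sqrt H\\ \sqrt H&0\end{pmatrix},\qquad \B=\begin{pmatrix}0&0\\0&-J\end{pmatrix}.$$
The operator $\A$ is normal, with eigenvalues $\pm\sqrt{h_j}/2$, and $\|\B\|=1$. We have
$$\det\bigl(s-2(\A+\zeta\B)\bigr)=\det(s^2+2\zeta sJ-H).$$
So the eigenvalues of $\A+\B$ are the halves of the exponents, and
\begin{equation}\label{tr1}
|\tr e^{\A+\B}|\leq 4n\,e^{\gamma/2}.
\end{equation}
Since $H$ is symmetric and $J$ antisymmetric, the determinant is even in $\zeta$. So is $\tr e^{\A+\zeta\B}$.

Let $F(h)=\cosh\bigl(\frac12\sqrt{\max(h,0)}\bigr)$ and $Q=2\tr F(H)$. Then $Q$ is the sum of the singular values of $e^{\A}$, and
\begin{equation}\label{tr2}
\tr e^{\A}=\sum_j2\cosh\bigl(\sqrt{h_j}/2\bigr)\geq Q-4n,
\end{equation}
since each negative $h_j$ causes a loss of at most 4. Iterating the formula of variation of constants gives
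$$e^{\A+\zeta\B}=e^{\A}+\sum_{k\geq1}\zeta^k\int e^{t_0\A}\B e^{t_1\A}\cdots\B e^{t_k\A}\,dt_1\cdots dt_k,$$
where the integral is over the simplex $t_0+\dots+t_k=1$, $t_j>0$, of volume $1/k!$. As $\A$ is normal, the Schatten norm of order $1/t$ of $e^{t\A}$ is $Q^t$. By H\"older's inequality for the Schatten norms, the trace of each integrand has modulus at most $Q$. Only the even values of $k$ contribute to the trace, so
$$|\tr e^{\A+\B}-\tr e^{\A}|\leq(\cosh1-1)\,Q.$$
With (\ref{tr1}) and (\ref{tr2}) this gives $(2-\cosh 1)Q\leq 8n\,e^{\gamma/2}$. As $2-\cosh1>4/9$, we get $\tr F(H)\leq 9n\,e^{\gamma/2}$.

The function $F$ is convex, so $\tr F$ is convex on the symmetric operators, and
$$2\sum_iF(1+\Sigma_i/2)\leq2\sum_kF(1+\lambda_k/2)=\tr F\Bigl(\frac{H+J^{-1}HJ}2\Bigr)\leq\tr F(H).$$
The first inequality is Jensen's, the $\Sigma_i$'s being the diagonal entries of a symmetric matrix with eigenvalues $\lambda_k$. Finally $2F(1+x/2)\geq\exp\sqrt{x/8}$ for $x\geq0$.
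\end{proof}

\section{A packing inequality for a central configuration}

\begin{prop}\label{pack}
There is an absolute constant $\alpha_0$ such that, for any planar central configuration and any $\Lambda\geq2$,
$$\sum_{i\in T}m_i^{1/3}\leq\Lambda^{\alpha_0},\qquad\hbox{where}\quad T=\{i:\ \Sigma_i\leq\Lambda\}.$$
\end{prop}

Two bodies $i,j$ of $T$ satisfy $r_{ij}^3\geq m_i/\Lambda$. A comparison of areas would only bound $\sum m_i^{2/3}$. To gain one dimension we use the fact that the tidal matrix has a positive trace, so that neighboring equilibria must line up. This fails at the scales where the tidal matrix changes much, but $\Sigma_i\leq\Lambda$ limits the number of these scales. The organization by scales is in the spirit of the length estimates of Bishop and Jones \cite{BJ}.

\bigskip

{\bf The tidal matrix at a given scale.} Let $r_{ii}=0$ and let $e_{ii}$ be any unit vector. For $t>0$ we set
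$$G_i(t)=\1+\sum_{k=1}^nm_k\frac{3e_{ik}\otimes e_{ik}-\1}{(r_{ik}+t)^3},\qquad \sigma_i(t)=\tr G_i(t)=2+\sum_{k=1}^n\frac{m_k}{(r_{ik}+t)^3},$$
$$\beta_i(t)=-t\sigma_i'(t)=\sum_{k=1}^n\frac{3m_kt}{(r_{ik}+t)^4},\qquad E_i(t)=\sum_{k\neq i}m_kS_{ik}\min\Bigl(\frac{r_{ik}}t,\frac t{r_{ik}}\Bigr).$$
The function $\sigma_i$ decreases from $+\infty$ to $2$. For $0<t<t'\leq+\infty$,
\begin{equation}\label{Gvar}
\|G_i(t)-G_i(t')\|\leq2\bigl(\sigma_i(t)-\sigma_i(t')\bigr).
\end{equation}

\begin{lem}\label{pair}
There is an absolute constant $C_1$ such that, if $i\neq j$ and $r=r_{ij}$,
$$|G_i(r)e_{ij}|\leq C_1\bigl(E_i(r)+E_j(r)\bigr).$$
\end{lem}

\begin{proof}
Let $g(x)=x/|x|^3$ and $g(0)=0$. Subtracting the equations (\ref{cc}) of the bodies $i$ and $j$, we get
$$G_i(r)e_{ij}=\sum_{k=1}^nm_k\left[\frac{g(\q_i-\q_k)-g(\q_j-\q_k)}r+\frac{(3e_{ik}\otimes e_{ik}-\1)e_{ij}}{(r_{ik}+r)^3}\right].$$
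The derivative of $g$ at $\q_i-\q_k$ is $-S_{ik}(3e_{ik}\otimes e_{ik}-\1)$. If $r_{ik}\geq2r$, Taylor's formula shows that the bracket has norm at most $Cr/r_{ik}^4$. If $r_{ik}<2r$, then $r_{jk}<3r$, and the bracket has norm at most $C/(rr_{ik}^2)+C/(rr_{jk}^2)$, where the first term is omitted if $k=i$ and the second if $k=j$. In each case the $k$-th term is bounded by a constant times the $k$-th term of $E_i(r)+E_j(r)$.
\end{proof}

{\bf Levels and good distances.} We fix an absolute constant $\eta\in(0,1/10]$ such that $200\eta(1+2C_1)\leq1/4$. Let $s_l=2(1+\eta)^l$, and let $L$ be the smallest integer such that $s_L\geq3\Lambda$. Then $s_L\leq4\Lambda$ and $L\leq C\log\Lambda$. For $i\in T$ we define the radii $+\infty=\rho_0(i)>\rho_1(i)>\dots>\rho_L(i)$ by
$$\sigma_i\bigl(\rho_l(i)\bigr)=s_l.$$
We have $\rho_1(i)\leq(2\eta)^{-1/3}$. The triangle inequality gives $\sigma_j(t+r_{ij})\leq\sigma_i(t)$, hence
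\begin{equation}\label{lip}
|\rho_l(i)-\rho_l(j)|\leq r_{ij}\qquad (l\geq1).
\end{equation}
The terms $k\neq i$ contribute at most $\Lambda$ to $\sigma_i$, hence
\begin{equation}\label{last}
\Lambda\leq m_i/\rho_L(i)^3\leq4\Lambda.
\end{equation}

We say that a distance $r\leq\rho_l(i)$ is {\it good} for $(i,l)$ if
$$E_i(r)+\|G_i(r)-G_i(\rho_l(i))\|\leq200\,\eta s_l.$$
The symmetric matrix $G_i(\rho_l(i))$ has trace $s_l$. We choose a unit eigenvector $v$ with eigenvalue at least $s_l/2$, and a coordinate axis which makes an angle of at most $45^\circ$ with the line $v^\perp$. We call it the {\it axis} of $(i,l)$.

If $r_{ij}$ is good for $(i,l)$ and for $(j,l)$, Lemma \ref{pair} and the choice of $\eta$ give $|G_i(\rho_l(i))e_{ij}|\leq s_l/4$. So $|v\cdot e_{ij}|\leq1/2$, and $e_{ij}$ makes an angle of at most $75^\circ$ with the axis of $(i,l)$. If for example this axis is $\mathrm{Ox}$, then
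\begin{equation}\label{cone}
|x_i-x_j|\geq r_{ij}/4.
\end{equation}

We say that $b\in\{0,\dots,L\}$ is a {\it record} of $i$ if $s_b^2\rho_b(i)\geq s_a^2\rho_a(i)$ for all $a$ with $b\leq a\leq L$. Both $0$ and $L$ are records.

\begin{lem}\label{good}
Let $l<b$ be consecutive records of $i\in T$, and let $K=\eta^{-1}(s_b/s_l)^2$. Any $r$ with $K\rho_b(i)\leq r\leq\rho_l(i)$ is good for $(i,l)$. Moreover, at least one of the following holds:
\begin{enumerate}
\item[(a)] any $r$ with $\rho_b(i)/8\leq r\leq\rho_l(i)$ is good for $(i,l)$;
\item[(b)] $\beta_i(\rho_b(i))\geq c\,s_b$.
\end{enumerate}
\end{lem}

\begin{proof}
We write $\rho_a$ for $\rho_a(i)$. Let $u=\max_{l<a\leq L}s_a^2\rho_a$. An index which gives this maximum is a record, so $u=s_b^2\rho_b$. For $0<\tau\leq\rho_{l+1}$,
$$\sum_{k\neq i}\frac{m_k}{(r_{ik}+\tau)^3}\leq2\sqrt{u/\tau}.$$
Indeed, if $\rho_{a+1}<\tau\leq\rho_a$ with $l<a<L$, the sum is at most $s_{a+1}\leq 2s_a$, and if $\tau\leq\rho_L$ it is at most $\Lambda\leq s_L$. We integrate from $0$ to some $t\leq\rho_{l+1}$. A body with $r_{ik}<t$ contributes at least $3m_k/(8r_{ik}^2)$, so
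$$\sum_{0<r_{ik}<t}\frac{m_k}{r_{ik}^2}\leq11\sqrt{ut}.$$
If instead $r_{ik}\geq t$, and if $r\geq2t$, then
$$\frac1{(r_{ik}+t)^3}-\frac1{(r_{ik}+r)^3}\geq\frac{S_{ik}}8\cdot\frac{r-t}{r_{ik}+r}\geq\frac{S_{ik}}{32}\min\Bigl(\frac{r_{ik}}r,\frac r{r_{ik}}\Bigr).$$
These two estimates and (\ref{Gvar}) give, for $t\leq\rho_{l+1}$ and $2t\leq r\leq\rho_l$,
\begin{equation}\label{est}
E_i(r)+\|G_i(r)-G_i(\rho_l)\|\leq34\bigl(\sigma_i(t)-s_l\bigr)+11\sqrt{ut}/r.
\end{equation}

Take $t=\rho_{l+1}\leq u/s_l^2$ and $r\geq K\rho_b=u/(\eta s_l^2)$. The right-hand side of (\ref{est}) is at most $45\eta s_l$. This proves the first claim.

Suppose that $b=l+1<L$ and $\rho_{b+1}\leq\eta^2\rho_b$. Take $t=\rho_{b+1}$ and $r\geq\rho_b/8$. The right-hand side of (\ref{est}) is at most $34(2+\eta)\eta s_l+88\eta s_b\leq200\eta s_l$, and (a) holds.

Three cases remain. If $b=L$, then (b) follows from (\ref{last}), by keeping only the term $k=i$ of $\beta_i$. If $b<L$ and $\rho_{b+1}>\eta^2\rho_b$, then $\sigma_i$ decreases by at least $\eta s_b$ on $[\eta^2\rho_b,\rho_b]$. If $b>l+1$, then $s_{b-1}^2\rho_{b-1}\leq u$ gives $\rho_{b-1}\leq2\rho_b$, and $\sigma_i$ decreases by at least $\eta s_{b-1}$ on $[\rho_b,2\rho_b]$. Since $|t\beta_i'(t)|\leq3\beta_i(t)$, we have $\beta_i(t)\leq C\beta_i(\rho_b)$ on $[\eta^2\rho_b,2\rho_b]$. So (b) holds in these two cases also.
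\end{proof}

{\bf Separated sets.} For $1\leq b\leq L$ we say that $Y\subset T$ is {\it $b$-separated} if $b$ is a record of each body of $Y$ and if $r_{ij}\geq\rho_b(i)/8$ for all distinct $i,j\in Y$. Let $\Pi_b$ be the maximum of $\sum_{i\in Y}\rho_b(i)$ over these sets, and let $\Pi_0=\Lambda$.

\begin{lem}\label{rec}
For $1\leq b\leq L$, we have $\Pi_b\leq C\sum_{l<b}(s_b/s_l)^{12}\,\Pi_l$.
\end{lem}

\begin{proof}
We divide a $b$-separated set into classes, according to the record $l$ which precedes $b$, to the axis of $(i,l)$, and to the alternative (a) or (b) of Lemma \ref{good}. For each $l$ there are at most four classes. We consider one of them, whose axis is for example $\mathrm{Ox}$, and we divide it into groups.

If $l=0$ there is a single group, and we set $R=\Lambda$. If $l\geq1$ we choose a maximal $l$-separated subset of the class. We attach each body $i$ of the class to a body $h$ of this subset such that $r_{ih}\leq\max(\rho_l(i),\rho_l(h))/8$. The bodies attached to $h$ form a group, for which we set $R=\rho_l(h)$. By (\ref{lip}) they satisfy $r_{ih}\leq R/7$ and $6R/7\leq\rho_l(i)\leq8R/7$.

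In both cases, using (\ref{virial}) if $l=0$, any two bodies $i,j$ of a group satisfy
$$r_{ij}\leq\rho_l(i),\qquad r_{ij}\leq CR,\qquad \rho_b(i)\leq CR,$$
and the sum of the numbers $R$ over the groups is at most $\Pi_l$. We write $d_i=\rho_b(i)$. It is enough to prove that $\sum d_i\leq CK^6R$ in each group, with $K$ as in Lemma \ref{good}. The open intervals with centers $x_i$ and radii $d_i/64$ lie in an interval of length $CR$. So it is enough to prove that a point belongs to at most $CK^6$ of them.

Suppose that the intervals of $i\neq j$ meet, with $d_j\leq d_i$. Then $|x_i-x_j|<d_i/32\leq r_{ij}/4$. By (\ref{cone}), $r_{ij}$ is not good for both $(i,l)$ and $(j,l)$. In a class of type (a) this is impossible, and the intervals are disjoint. In a class of type (b) it implies $r_{ij}<Kd_i$.

In the latter case, consider the bodies whose intervals contain a given point, and let $j$ be one of them with the smallest $d_j$. For an integer $a$, those which satisfy $2^a\leq d_i<2^{a+1}$ are within $2^{a+1}K$ of $\q_j$, and their mutual distances are at least $2^a/8$. There are at most $CK^2$ of them. If there is one, say $i$, then for $2^a\leq t\leq2^{a+1}$ and for all $k$ we have $t\geq d_i/2$ and $r_{jk}+t\leq2K(r_{ik}+d_i)$. Hence $\beta_j(t)\geq\beta_i(d_i)/(32K^4)$, and by (b)
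$$\sigma_j(2^a)-\sigma_j(2^{a+1})\geq c\,s_bK^{-4}.$$
All these integers $a$, except at most one, satisfy $2^a\geq d_j$. Since $\sigma_j(d_j)=s_b$, there are at most $CK^4$ of them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pack}]
By induction, Lemma \ref{rec} gives $s_L^{-12}\Pi_L\leq(1+C)^Ls_0^{-12}\Pi_0$. As $L\leq C\log\Lambda$ and $s_L\leq4\Lambda$, we get $\Pi_L\leq\Lambda^C$. For distinct $i,j\in T$ we have $m_iS_{ij}\leq\Sigma_j\leq\Lambda$, so $r_{ij}\geq\rho_L(i)$ by (\ref{last}). Thus $T$ is $L$-separated, and (\ref{last}) gives $\sum_{i\in T}m_i^{1/3}\leq(4\Lambda)^{1/3}\Pi_L$.
\end{proof}

\section{Central configurations without a heavy body}

We first show that the $\Sigma_i$'s are large on average when $m_1$ is small.

\begin{prop}\label{mean}
In a planar central configuration let $\varepsilon=\sum m_i^2$ and $A=\sum m_i\Sigma_i$. Then $(1-\varepsilon)^6\leq20^6\varepsilon A^2$.
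\end{prop}

\begin{proof}
Since $1/r+r^2/2\geq3/2$, (\ref{virial}) gives $2U\geq1-\varepsilon$. Let $\Gamma(r)$ be the sum of $m_im_j$ over the ordered pairs $i\neq j$ with $r_{ij}\leq r$. Then $\Gamma(r)\leq\min(1,Ar^3)$. We tile the plane with squares of side $d=(\varepsilon/A)^{1/3}$. The sum of the squared masses of these tiles is at most $\varepsilon+\Gamma(\sqrt2\,d)\leq4\varepsilon$. The tiles of two bodies at distance at most $r$ differ by one of at most $(2r/d+3)^2$ translations. By the Cauchy-Schwarz inequality, $\Gamma(r)\leq100\,\varepsilon r^2/d^2$ for $r\geq d$. This also holds for $r\leq d$, since $\Gamma(r)\leq Ar^3$. So
$$2U=\int_0^\infty\frac{\Gamma(r)}{r^2}\,dr\leq\int_0^\infty\min\Bigl(\frac1{r^2},\frac{100\,\varepsilon}{d^2}\Bigr)dr=\frac{20\sqrt\varepsilon}d=20\,\varepsilon^{1/6}A^{1/3}.$$
The two bounds for $2U$ give the result.
\end{proof}

If the Hessian is bounded from below, then every $\Sigma_i$ is large, however small $m_i$ may be.

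\begin{prop}\label{all}
Let $\kappa\geq0$. Along any sequence of planar central configurations such that $H\geq-\kappa$ and $m_1\to0$, we have $\min_i\Sigma_i\to+\infty$.
\end{prop}

We will identify the limit of the mass distribution. For the absolute minima with equal masses this limit was studied by Lindstrom \cite{Lin}. The idea that second order conditions prevent the concentration of a minimizer appears in \cite{BCLR}.

\bigskip

{\bf Notation.} The Fourier transform is $\hat u(p)=\int e^{-ip\cdot x}u(x)\,dx$, and $|D|$ is the Fourier multiplier $|p|$. On the Sobolev space $H^{1/2}(\R^2)$ we use the form
$$[u,v]=\langle|D|u,v\rangle=\frac1{4\pi}\iint\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^3}\,dx\,dy,$$
where $\langle\ ,\ \rangle$ is now the duality between $H^{-1/2}$ and $H^{1/2}$. To a probability density $f\in H^{1/2}$ we associate
$$\Phi=|x|^{-1}*f=2\pi|D|^{-1}f,\qquad V=\Phi+|x|^2/2.$$
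As $f\in L^1\cap L^4$, the function $\Phi$ is bounded and continuous. Moreover $\nabla\Phi\in H^{1/2}$ and $\Delta V=2-2\pi|D|f$.

\begin{lem}\label{limit}
Under the hypotheses of Proposition \ref{all}, a subsequence of the measures $\nu=\sum m_i\delta_{\q_i}$ converges weakly to a probability density $f\in H^{1/2}$, with finite second moment, such that $f\nabla V=0$ almost everywhere.
\end{lem}

\begin{proof}
Let $k>0$ and let $(w,a)$ be an orthonormal basis of $\R^2$. We apply $H\geq-\kappa$ to $\xi_j=a\cos(kw\cdot\q_j)$ and to $\xi_j=a\sin(kw\cdot\q_j)$, we add, and we average over $w$. We get
\begin{equation}\label{shear}
\sum_{i\neq j}m_im_j\psi_k(\q_i-\q_j)\leq1+\kappa,
\end{equation}
where $\psi_k(x)$ is the mean value over $w$ of
$$\bigl(1-\cos(kw\cdot x)\bigr)\frac{|x|^2-3(a\cdot x)^2}{|x|^5}=-\bigl(1-\cos(kw\cdot x)\bigr)\,\partial_a^2\frac1{|x|}.$$
The function $\psi_k$ is integrable. Expanding the cosine gives $\psi_k=k^2/(16|x|)+b_k$, where $b_k$ is continuous and tends to $0$ at infinity.

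Let $P_\delta$ be the Poisson kernel, $\hat P_\delta=e^{-\delta|p|}$. The function $P_\delta*|x|^{-1}=(|x|^2+\delta^2)^{-1/2}$ has Fourier transform $2\pi e^{-\delta|p|}/|p|$. We substitute it for $|x|^{-1}$ in the definition of $\psi_k$, take the Fourier transform, and let $\delta\to0$ by dominated convergence. With $\theta$ the angle between $p$ and $w$, we find
$$\hat\psi_k(p)=|p|^2\int_0^{2\pi}\sin^2\theta\,\Bigl(\frac1{|p|}-\frac1{|p+kw|}\Bigr)d\theta=\pi|p|^2\Bigl(\frac1{|p|}-\Omega\Bigr).$$
Here $\Omega$ is the mean value of $1/|X|$ on a sphere of $\R^4$ of radius $k$ whose center is at distance $|p|$ from the origin. It is symmetric in $k$ and $|p|$, and $1/|X|$ is superharmonic in $\R^4$. So $\Omega\leq\min(1/|p|,1/k)$, and
$$\hat\psi_k(p)\geq\pi|p|\,(1-|p|/k)_+.$$
Let $U_\delta=\sum_{i\neq j}m_im_j\bigl(r_{ij}^{-1}-(r_{ij}^2+\delta^2)^{-1/2}\bigr)\geq0$. In (\ref{shear}) we write $\psi_k=(\psi_k-P_\delta*\psi_k)+P_\delta*\psi_k$. We add the diagonal terms to the second sum and express it by the Fourier transform. This gives
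\begin{multline}\label{fourier}
\frac{k^2}{16}U_\delta+\frac1{4\pi}\int|p|\Bigl(1-\frac{|p|}k\Bigr)_+e^{-\delta|p|}|\hat\nu(p)|^2dp\\
\leq1+\kappa+\|b_k-P_\delta*b_k\|_\infty+m_1(P_\delta*\psi_k)(0).
\end{multline}
The choice $k=\delta=1$ shows that $I=U\leq(U_1+1)/2$ is bounded. So a subsequence of the measures $\nu$ converges weakly to a probability measure with finite second moment. In (\ref{fourier}) we pass to the limit along this subsequence, then let $\delta\to0$, then $k\to\infty$. We find that the limit has a density $f\in H^{1/2}$, and that
\begin{equation}\label{defect}
\lim_{\delta\to0}\,\limsup\,U_\delta=0.
\end{equation}

Let $\xi$ be a smooth vector field with compact support. By (\ref{cc}),
$$\sum_im_i\,\xi(\q_i)\cdot\q_i=\frac12\sum_{i\neq j}m_im_jS_{ij}\bigl(\xi(\q_i)-\xi(\q_j)\bigr)\cdot(\q_i-\q_j).$$
Replacing $S_{ij}$ by $(r_{ij}^2+\delta^2)^{-3/2}$ changes the right-hand side by at most $\frac32\|\nabla\xi\|_\infty U_\delta$. After this replacement it converges to $-\int f\,\xi\cdot(P_\delta*\nabla\Phi)$. By (\ref{defect}), letting $\delta\to0$ gives $\int f\,\xi\cdot\nabla V=0$.
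\end{proof}

{\bf The Maclaurin disk.} This is the probability density
$$f_0(x)=\frac3{2\pi R_0^2}\sqrt{\bigl(1-|x|^2/R_0^2\bigr)_+},\qquad R_0^3=\frac{3\pi}4.$$
It belongs to $H^{1/2}$, and it is classical that the associated function $V_0$ is constant on the disk $|x|\leq R_0$ (see \cite{BT}). The equation $f\nabla V=0$ also defines the steady states of a nonlocal porous medium equation. See \cite{CV}, and \cite{CGPS} for a uniqueness theorem among bounded continuous densities. We give a direct proof in the class that we need.

\begin{lem}\label{disk}
Let $f\in H^{1/2}$ be a probability density with finite second moment such that $f\nabla V=0$ almost everywhere. Then $f=f_0$, and $\nabla V(x)\neq0$ for $|x|>R_0$.
\end{lem}

\begin{proof}
We begin with a remark on real functions $u,v\in H^{1/2}$:
\begin{equation}\label{orth}
uv=0\ \hbox{ almost everywhere}\quad\Longrightarrow\quad\langle\partial_ju,v\rangle=0,\quad j=1,2.
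\end{equation}
By taking positive and negative parts we may assume $u,v\geq0$. The function $z\mapsto\int u(x+z)v(x)\,dx$ is of class $C^1$, since $|p||\hat u||\hat v|$ is integrable. It is nonnegative and vanishes at $z=0$. So its gradient vanishes there, which is (\ref{orth}).

Let $u\in H^{1/2}$ have compact support and vanish where $f$ vanishes. We apply (\ref{orth}) to $u$ and to $\partial_jV$, cut off away from the support of $u$. We get $\langle\Delta V,u\rangle=0$, that is,
\begin{equation}\label{tors}
\pi[f,u]=\int u.
\end{equation}

{\it The function $V$ is subharmonic.} Let $\varphi\geq0$ be smooth with compact support and let $t>0$. We write $\varphi=u+v$ with $u=\min(\varphi,tf)$ and $v=(\varphi-tf)_+$. The double integral shows that $[\varphi-tf,v]\geq[v,v]$, so $t[f,v]\leq[\varphi,v]-[v,v]\leq[\varphi,\varphi]/4$. We apply (\ref{tors}) to $u$ and let $t\to\infty$. We get $\pi[f,\varphi]\leq\int_{\{f>0\}}\varphi$, that is,
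\begin{equation}\label{subh}
\Delta V\geq2\cdot{\bf 1}_{\{f=0\}}.
\end{equation}

{\it The density $f$ is radial.} In this paragraph $x_1,x_2$ are the coordinates of $x$. If $\chi$ is smooth with compact support, (\ref{tors}) gives
\begin{align*}
[\chi f,\chi f]&=[f,\chi^2f]+\frac1{4\pi}\iint f(x)f(y)\frac{(\chi(x)-\chi(y))^2}{|x-y|^3}\,dx\,dy\\
&\leq\frac1\pi\int\chi^2f+\frac{\|\nabla\chi\|_\infty^2}{4\pi}\int f\Phi.
\end{align*}
We take for $\chi$ uniformly Lipschitz truncations of $x_j$. By Fatou's lemma $[x_jf,x_jf]$ is finite. As $x_jf$ is integrable, it belongs to $H^{1/2}$. Let $\Theta=x_1\partial_2-x_2\partial_1$. Then $\Theta f=\partial_2(x_1f)-\partial_1(x_2f)$, and $\Theta V=\Theta\Phi=2\pi|D|^{-1}\Theta f$ belongs to $H^{1/2}$. Since $\Theta V$ vanishes where $f>0$, (\ref{orth}) gives
$$0=\langle\Theta f,\Theta V\rangle=\frac1{2\pi}\int\frac{|\widehat{\Theta f}(p)|^2}{|p|}\,dp.$$
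So $\Theta f=0$.

{\it Conclusion.} The function $V$ is radial and subharmonic. For almost every $r$, the number $2\pi rV'(r)$ is the mass which $\Delta V$ gives to the disk of radius $r$. It is nonnegative and nondecreasing, and it vanishes where $f>0$. So $V$ is constant on the smallest centered disk which contains the support of $f$. This disk is bounded, since $V\to+\infty$ at infinity. Outside of it $V'>0$ by (\ref{subh}). Thus $V$ equals its minimum on the support of $f$. The same argument applies to $f_0$, and therefore
$$\iint\frac{(f-f_0)(x)\,(f-f_0)(y)}{|x-y|}\,dx\,dy=\int(V-V_0)(f-f_0)\leq0.$$
The kernel is positive definite, so $f=f_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{all}]
Assume the contrary. Along a subsequence there is a body $i$ with $\Sigma_i\leq\Lambda$, where $\Lambda$ is fixed. By (\ref{virial}) and Lemmas \ref{limit} and \ref{disk}, we may assume that $\q_i$ tends to a point $z$ and that $\nu$ tends to $f_0$. For $\delta>0$,
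$$\int\frac{d\nu(x)}{\max(|\q_i-x|,\delta)^3}\leq\Lambda+\frac{m_1}{\delta^3},\qquad \left|\q_i-\int\frac{(\q_i-x)\,d\nu(x)}{\max(|\q_i-x|,\delta)^3}\right|\leq\Lambda\delta,$$
where the second inequality comes from (\ref{cc}). We pass to the limit and then let $\delta\to0$. The first inequality gives $\int f_0(x)|z-x|^{-3}dx\leq\Lambda$. This integral diverges if $|z|<R_0$, and also if $|z|=R_0$, since $f_0$ only vanishes like the square root of the distance to the boundary. So $|z|>R_0$. The second inequality now gives $\nabla V_0(z)=0$, which contradicts Lemma \ref{disk}.
\end{proof}

\section{Proof of the mass inequalities}

In a stable relative equilibrium $\gamma=0$, and Proposition \ref{expo} gives
\begin{equation}\label{stab}
\sum_{i=1}^n\exp\sqrt{\Sigma_i/8}\leq9n.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\Lambda=8\log^2(18n/k)$. By (\ref{stab}), at most $k/2$ bodies satisfy $\Sigma_i>\Lambda$. So at least $k/2$ of the bodies $1,\dots,k$ satisfy $\Sigma_i\leq\Lambda$, and Proposition \ref{pack} gives
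$$\frac k2\,m_k^{1/3}\leq\Lambda^{\alpha_0}.$$
As $\log(18n/k)\leq3\log(3n/k)$, this is (\ref{maxwell}) with $\alpha=6\alpha_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
We add the cube roots of the inequalities (\ref{maxwell}) and use $\sum_{k\leq n}1/k\leq\log(3n)$. We get $m_2N^3\leq C\log^{\alpha+3}(3n)$. Since $m_2+\dots+m_n\leq m_2N$, the first claim follows. If $n\geq4$ and $m_2\leq n^{3-\delta}m_{\lceil n/2\rceil}$, the bodies $2,\dots,\lceil n/2\rceil$ give $N\geq n^{\delta/3}/4$. Then $m_2+\dots+m_n\leq1/11$ as soon as $n$ exceeds a number which depends only on $\delta$. This is (\ref{conj}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By (\ref{stab}), every $\Sigma_i$ is at most $8\log^2(9n)$, and so is the number $A$ of Proposition \ref{mean}. As $\varepsilon\leq m_1$, this proposition gives
$$(1-m_1)^6\leq40^6\,m_1\log^4(9n),$$
which implies (\ref{log4}).

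If (\ref{unif}) were false for some $\kappa$, there would be a sequence of stable relative equilibria with $H\geq-\kappa$ and $m_1\to0$. By (\ref{stab}), each of them has a body with $\Sigma_i\leq8\log^29$. This contradicts Proposition \ref{all}.
\end{proof}

\end{document}
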